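\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Mat{Mat}
\DeclareMathOperator\Spa{Spa}
\DeclareMathOperator\Spf{Spf}
\DeclareMathOperator\diag{diag}
\renewcommand{\phi}{\varphi}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\tB}{\tilde{\mathbf{B}}}
\newcommand{\tE}{\tilde{\mathbf{E}}}
\newcommand{\tR}{\tilde{\mathbf{R}}}
\newcommand{\Drig}{\mathbf{D}^\dagger_{\rm rig}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\adm}{{\rm adm}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
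\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[The admissible locus]{The admissible locus of a family of $(\phi,\Gamma)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short construction of Hellmann's admissible locus, the open subspace on which a family of $(\phi,\Gamma)$-modules comes from Galois representations. It uses no \'etale lattices in families and allows non-reduced bases. The remaining assertion of his main theorem, on tubes of closed points, is false as stated. We give a counterexample and prove corrected versions.
\end{abstract}
\maketitle

\section{Introduction}

Berger and Colmez \cite{BC} attach to a family $\Vcal$ of $p$-adic Galois representations a family $\Drig(\Vcal)$ of $(\phi,\Gamma)$-modules over the Robba ring. Not every \'etale family arises in this way, but Kedlaya and Liu \cite{KL} proved that it does in a neighborhood of each rigid analytic point. Hellmann \cite{He} then used adic spaces to describe the largest subspace on which a given family comes from Galois representations.

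Let $K$ be a finite extension of $\Q_p$ with absolute Galois group $G_K$. Put $K_\infty=K(\mu_{p^\infty})$, $H_K={\rm Gal}(\bar K/K_\infty)$ and $\Gamma=G_K/H_K$. Hellmann's main theorem \cite[Theorem 1.2]{He} has three parts.\footnote{Everything we say about \cite{He} refers to the arXiv text of February 2012.} The first two are the following statement for reduced $X$.

\begin{theo}\label{main}
Let $\Ncal$ be a family of $(\phi,\Gamma)$-modules over the Robba ring on an adic space $X$ locally of finite type over $\Q_p$.\\
{\rm (i)} There are a natural open subspace $X^\adm\subset X$, partially proper over $X$, a family $\Vcal$ of $G_K$-representations on $X^\adm$, and a canonical isomorphism $\Drig(\Vcal)\cong\Ncal|_{X^\adm}$.\\
{\rm (ii)} For a morphism $f:X'\to X$ of such spaces, the pair attached to $f^*\Ncal$ is $(f^{-1}(X^\adm),f^*\Vcal)$. If $\Ncal=\Drig(\Vcal')$ for a family $\Vcal'$ on $X$, then $X^\adm=X$ and $\Vcal=\Vcal'$.
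\end{theo}

Let $X^{\rm int}$ be the largest open subspace on which $\Ncal$ is \'etale, that is, locally has an \'etale lattice. The third part asserts that if the tube $Y$ of a closed point of a formal model lies in $X^{\rm int}$, then it lies in $X^\adm$. \emph{We do not prove this part as stated, because it is false.}

\begin{theo}\label{counter}
Let $p\geq5$ and $K=\Q_p$. On the closed unit disc $X$ with coordinate $a$ there is a family of $(\phi,\Gamma)$-modules of rank $2$ such that $X^{\rm int}=X$, but $X^\adm$ does not contain the disc $|a|\leq|p|$. In particular $X^\adm$ does not contain the tube $|a|<1$ of the origin of $\Spf\Z_p\langle a\rangle$.
\end{theo}

The assertion becomes true if there is one lattice on all of $Y$. One can also say exactly when its conclusion holds. At a rigid analytic point $x\in X^{\rm int}$ the fiber of $\Ncal$ corresponds to a Galois representation $V_x$; let $\bar V_x$ be its semisimplified reduction.

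\begin{theo}\label{tube}
Let $X,\Ncal$ be as in Theorem \ref{main} and let $Y\subset X^{\rm int}$ be open.\\
{\rm (i)} Assume that $Y$ is the tube of a closed point of a formal model, or more generally that $Y$ is partially proper over $\Q_p$. If $\Ncal|_Y$ has an \'etale lattice, then $Y\subset X^\adm$.\\
{\rm (ii)} In general, $Y\subset X^\adm$ if and only if, locally on $Y$, one open subgroup of $G_K$ acts trivially on all the $\bar V_x$.
\end{theo}

The only earlier proof of Theorem \ref{main} known to us is Hellmann's; see also \cite[\S\S6--7]{HH} for the analogous loci for semistable representations. That proof shows that an admissible point is \'etale, spreads out an \'etale lattice by a theorem from \cite{He0}, and then applies \cite[Theorem 5.2]{KL} over sheaves of integral period rings. We need none of these steps. In particular we neither use nor reprove \cite[Theorem 1.1]{He}, which is quoted there from \cite{He0}. We solve the equation for a Frobenius invariant basis on a single fundamental domain of Frobenius, where it is solved by an Artin--Schreier estimate and a geometric series. The only result on families that we quote is the existence of $\Drig$, which is needed to state the theorem. The proof occupies Sections \ref{secphi} and \ref{secadm}.

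Correcting an almost invariant basis is the idea of \cite[Theorem 5.2]{KL}, and Schauder bases are used there much as they are here. Our form of the argument expresses the rigidity of the trivial bundle on the Fargues--Fontaine curve, familiar for perfectoid bases from \cite[\S7]{KL2} and \cite[III.2]{FS}. For a free lattice, Theorem \ref{tube}(i) on tubes is essentially \cite[Theorem 0.1]{KL}, which extends \cite{Dee}. The principle that the obstruction to admissibility is residual also appears in \cite{KL}. Our proof of Theorem \ref{tube} uses the known triangularization of Mahler equations \cite{Ro}, \cite[Theorem 21]{dSG}; compare \cite{LB}. The family in Theorem \ref{counter} and its $\Gamma$-action follow the construction of Berger, Li and Zhu \cite{BLZ}. What we add is a second \'etale lattice outside the disc on which their matrices are integral.

\section{Period rings}

\subsection{The absolute rings}
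Let $\tE$ be the tilt of $\mathbb{C}_p$, with ring of integers $\tE^+$ and absolute value normalized by $|\epsilon-1|=p^{-1}$. On the ring of sums $f=\sum_{k\gg-\infty}p^k[x_k]\in W(\tE)[1/p]$ with bounded $x_k$ we have the norms
\[|f|_r=\max_k p^{-k}|x_k|^{1/r}\qquad(r\in\Q_{>0}).\]
For $r\leq s$ let $\tB^{[r,s]}$ be the completion for $|\cdot|_{[r,s]}=\max(|\cdot|_r,|\cdot|_s)$. The group $G_K$ acts continuously on it, and $\phi$ maps it isometrically onto $\tB^{[pr,ps]}$. Put $\tR^r=\varprojlim_s\tB^{[r,s]}$ and $\tR=\bigcup_r\tR^r=\tB^\dagger_{\rm rig}$.

Let $k'$ be the residue field of $K_\infty$, and let $T\in\bA_K^\dagger\subset W(\tE)$ lift a uniformizer $\bar T$ of the field of norms $k'((\bar T))$. For large $r$ let $\bR^r$ be the ring of series $\sum_{n\in\Z}a_nT^n$ over $W(k')[1/p]$ with $|a_n||\bar T|^{n/s}\to0$ as $|n|\to\infty$, for all $s\geq r$. The Robba ring is $\bR=\bigcup_r\bR^r=\mathbf{B}^\dagger_{{\rm rig},K}$, and $\bA_K^\dagger$ is its subring of series with integral coefficients. A basis of a $\phi$-module over $\bR$ is \emph{\'etale} if its Frobenius matrix lies in $\GL_d(\bA_K^\dagger)$.

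We use the following classical facts, none of which involves families.

\begin{itemize}
\item[(P1)] Elements of $\tB^{[r,s]}$ and $\tB^{[s,t]}$ that agree in $\tB^{[s,s]}$ glue uniquely to an element of $\tB^{[r,t]}$. Moreover $\tR^{\phi=1}=\Q_p$. See \cite[\S5]{KL2}.
\item[(P2)] For large $r$ the ring $\bR^r$ is a closed subring of $(\tR^r)^{H_K}$, on which $|\sum a_nT^n|_s=\max|a_n||\bar T|^{n/s}$, and $\bR\cap\tR^r=\bR^r$. See \cite[\S2]{Be}. The last equality holds because the retractions $R_0:(\tR^r)^{H_K}\to\bR^r$ of \cite[Proposition 2.32]{Be} are compatible as $r$ varies.
\item[(P3)] The functor $\Drig$ is an equivalence from $p$-adic representations of $G_K$ to $(\phi,\Gamma)$-modules over $\bR$ with an \'etale basis, and $\Drig(V)\otimes\tR=V\otimes\tR$. A $\phi$-module over $\bR$ that acquires an invariant basis over $\tR$ has an \'etale basis. Every \'etale basis of $\Drig(V)$ is a basis of $\mathbf{D}^\dagger(V)$. See \cite{Fo}, \cite{CC} and \cite[Theorem 6.3.3]{Ke}.
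\end{itemize}

\subsection{Coefficients and sheaves}
Let $A$ be a commutative Banach $\Q_p$-algebra. Put $\tB_A^{[r,s]}=A\hot_{\Q_p}\tB^{[r,s]}$, with the tensor product norm, and define $\tR^r_A$, $\tR_A$, $\bR^r_A$ and $\bR_A$ in the same way as above. The actions of $\phi$ and $G_K$ are extended $A$-linearly. Let $\bA_A^\dagger\subset\bR_A$ consist of the series with coefficients in $A^\circ\otimes_{\Z_p}W(k')$.

Finite dimensional subspaces of $A$ have orthogonal bases, and $|\sum a_i\otimes b_i|=\max|a_i||b_i|$ for orthogonal $a_i$. So we still have $|\cdot|_{[r,s]}=\max(|\cdot|_r,|\cdot|_s)$. If $E,E'$ are Banach spaces over $\Q_p$ and $(e_j)$ lifts a basis of the unit ball of $E$ modulo $p$, then each $f\in E'\hot E$ has a unique expansion
\begin{equation}\label{coord}
f=\sum f_j\otimes e_j,\quad f_j\to0,\qquad\text{and}\qquad p^{-1}\max|f_j|\leq|f|\leq\max|f_j|.
\end{equation}
Taking $E=A$ and arguing coordinatewise, we see that the gluing in (P1) holds over $A$ and that
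\begin{equation}\label{inv}
\tR_A^{\phi=1}=A.
\end{equation}

Let $X$ be an adic space locally of finite type over $\Q_p$. By Tate's acyclicity theorem and \eqref{coord}, the rings $\bA_A^\dagger\subset\bR_A\subset\tR_A$ for affinoid opens $\Spa(A,A^\circ)$ define sheaves $\mathscr{A}^\dagger_X\subset\mathscr{R}_X\subset\tilde{\mathscr{R}}_X$. We write $\Hcal(x)$ for the completed residue field of $x\in X$, regarded as a Banach field.

\section{$\phi$-modules over the relative Robba ring}\label{secphi}

A \emph{family of $(\phi,\Gamma)$-modules} on $X$ is a locally free $\mathscr{R}_X$-module $\Ncal$ of finite rank with commuting semilinear actions of a Frobenius $\Phi$ and of $\Gamma$. In a local basis these are given by a matrix $P\in\GL_d(\bR_A^r)$ and a continuous cocycle $\gamma\mapsto G_\gamma\in\GL_d(\bR^r_A)$, for some $r$. A change of basis by $U$ replaces $P$ by $U^{-1}P\phi(U)$. The basis is \emph{\'etale} if $P\in\GL_d(\bA_A^\dagger)$. An \emph{\'etale lattice} is an $\mathscr{A}_X^\dagger$-submodule of $\Ncal$ that is locally spanned by an \'etale basis.

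\begin{defn}
A matrix $P\in\GL_d(\tR_A)$ is \emph{trivial over $A$} if $P\phi(U)=U$ for some $U\in\GL_d(\tR_A)$.
\end{defn}

\subsection{Approximation}
If $f\in\tB_A^{[r,pr]}$, then both $f$ and $\phi(f)$ restrict to $\tB_A^{[pr,pr]}$. The next lemma is a quantitative form of the vanishing of $H^1(\Ocal)$ on the Fargues--Fontaine curve \cite{FF}.

\begin{lem}\label{AS}
Let $b\in\tB_A^{[pr,pr]}$ and $c>|b|_{pr}$. Then $b=f-\phi(f)$ for some $f\in\tB_A^{[r,pr]}$ with $|f|_{[r,pr]}\leq c$.
\end{lem}

\begin{proof}
It suffices to find $f$ with $|f|_{[r,pr]}\leq c$ and $|b-f+\phi(f)|_{pr}<c/p$, as we can then iterate. By density and the definition of the norms we may assume $b=a\otimes[x]$ with $x\neq0$ and $|a||x|^{1/pr}<c$. Since $\tE$ is algebraically closed, there is $y$ with $y-y^p=x$ and $|y|=\min(|x|,|x|^{1/p})$. Then $|y|^{1/s}\leq|x|^{1/pr}$ for $s\in[r,pr]$. As $y/x$ and $y^p/x$ lie in $\tE^+$, we also have $[x]-[y]+[y^p]\in p[x]W(\tE^+)$. So $f=a\otimes[y]$ works.
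\end{proof}

\begin{prop}\label{approx}
Let $P\in\GL_d(\tR_A^r)$. Suppose that $U,U'\in\Mat_d(\tB_A^{[r,pr]})$ satisfy
\[|U'U-1|_{[r,pr]}<1\qquad\text{and}\qquad|U'P\phi(U)-1|_{pr}<1.\]
Then $P$ is trivial over $A$.
\end{prop}

\begin{proof}
The matrix $U$ is invertible, and $U^{-1}P\phi(U)=(U'U)^{-1}U'P\phi(U)=1+B$ with $|B|_{pr}<c$ for some $c<1$. Starting from $Z_0=1$, Lemma \ref{AS} gives matrices $Z_n$ over $\tB_A^{[r,pr]}$ with
\[Z_{n+1}-\phi(Z_{n+1})=B\phi(Z_n),\qquad|Z_n|_{[r,pr]}\leq c^n.\]
Their sum $Z$ is invertible and satisfies $Z=(1+B)\phi(Z)$. Hence $U_0=UZ$ satisfies $P\phi(U_0)=U_0$ over $\tB_A^{[pr,pr]}$. Define $U_n\in\GL_d(\tB_A^{[p^nr,p^{n+1}r]})$ by $U_{n+1}=P\phi(U_n)$. By induction $U_n$ and $U_{n+1}$ agree at $p^{n+1}r$. So the $U_n$ glue, as do their inverses, and the resulting element of $\GL_d(\tR_A^r)$ trivializes $P$.
\end{proof}

\begin{cor}\label{open}
Let $A$ be an affinoid algebra, $P\in\GL_d(\tR_A)$ and $x\in\Spa(A,A^\circ)$. If $P$ is trivial over $\Hcal(x)$, then it is trivial over an affinoid neighborhood of $x$.
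\end{cor}

\begin{proof}
Let $U_x\in\GL_d(\tR^r_{\Hcal(x)})$ trivialize $P$, with $r$ large. The local ring at $x$ has dense image in $\Hcal(x)$. After shrinking the affinoid around $x$, we can therefore approximate $U_x$ and $U_x^{-1}$ by matrices $U,U'$ over $\tB_A^{[r,pr]}$ so closely that every entry $f$ of $U'U-1$ or of $U'P\phi(U)-1$ has $|f(x)|<p^{-2}$.

Expand these entries as in \eqref{coord}, with coordinates $f_j\in A$. Then $|f_j(x)|<p^{-1}$ for all of them, and all but finitely many, say $f_1,\dots,f_m$, have norm at most $p^{-1}$ in $A$. The algebra
\[A'=A\langle t_1,\dots,t_m\rangle/(pt_j-f_j)\]
defines a rational neighborhood of $x$. For its quotient norm all coordinates have norm at most $p^{-1}$, so Proposition \ref{approx} applies over $A'$.
\end{proof}

\subsection{Change of the coefficient field}

\begin{lem}\label{descent}
Let $F\subset F'$ be complete valued extensions of $\Q_p$ such that $F'$ has a countable dense subset. If $P\in\GL_d(\tR_F)$ is trivial over $F'$, then it is trivial over $F$.
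\end{lem}

\begin{proof}
Choose a Schauder basis $(b_j)$ of $F'$ over $F$ \cite[2.7.2]{BGR}. Its coordinate forms extend to $\tR^r_F$-linear maps $\ell_j:\tR^r_{F'}\to\tR^r_F$ commuting with $\phi$. Let $U'\in\GL_d(\tR^r_{F'})$ trivialize $P$. By \eqref{inv} its columns are an $F'$-basis of the space of solutions of $P\phi(v)=v$.

Each solution is a convergent sum $v=\sum b_j\ell_j(v)$, and the $\ell_j(v)$ are solutions defined over $F$. Finite dimensional subspaces are closed, so the solutions defined over $F$ span the solution space. Choose a basis among them. It forms a matrix $U\in U'\GL_d(F')$ with entries in $\tR^r_F$ and $P\phi(U)=U$. If $\ell_j(1)\neq0$, then $\ell_j(U^{-1})/\ell_j(1)$ is an inverse of $U$ over $\tR^r_F$.
\end{proof}

\section{Families of Galois representations}

A family of $G_K$-representations on $X$ is a vector bundle with a continuous linear action of $G_K$. On affinoids, the functor of Berger and Colmez has the following property \cite[Th\'eor\`eme 4.2.9]{BC}; for arbitrary affinoid algebras see \cite[\S\S2--3]{KL} and \cite[Theorem 2.2.17]{KPX}. If $V$ is a finite free $A$-module with continuous $G_K$-action, then $M=\Drig(V)$ is a $(\phi,\Gamma)$-module, finite projective over $\bR_A$, with
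\begin{equation}\label{BCprop}
M\subset(V\otimes_A\tR_A)^{H_K}\qquad\text{and}\qquad M\otimes_{\bR_A}\tR_A=V\otimes_A\tR_A.
\end{equation}

\subsection{Construction of the admissible locus}\label{secadm}
The ring $\tR_A^{H_K}$ is larger than $\bR_A$, so we need a way to recognize $\Drig(V)$.

\begin{lem}\label{unique}
Let $A$ be an affinoid algebra. Then $\Drig(V)$ is the only finite projective $(\phi,\Gamma)$-module over $\bR_A$ that satisfies \eqref{BCprop}.
\end{lem}

\begin{proof}
If $A$ is finite over $\Q_p$, we may forget the $A$-structure. By (P3) any such module is isomorphic to some $\Drig(V')$. The resulting isomorphism $V'\otimes\tR\cong V\otimes\tR$ is induced by its restriction $V'\cong V$ to $\phi$-invariants, so it carries $\Drig(V')$ onto $\Drig(V)$.

In general let $M,M'$ satisfy \eqref{BCprop}. Let $f\in\tR_A^r$ be the pairing of an element of $M$ with an element of the dual of $M'$. For an ideal $I\subset A$ of finite codimension, the first case and (P2) show that $f$ maps into $A/I\otimes\bR^r$. Let $\ell$ be a continuous linear form on $\tR^r$ that vanishes on $\bR^r$. Then $(1\otimes\ell)(f)\in A$ lies in every such $I$, hence is zero by Krull's intersection theorem. By Hahn--Banach, the coordinates of $f$ in a basis of $A$ as in \eqref{coord} lie in $\bR^r$. Thus $f\in\bR_A^r$. As $M'$ is projective, this shows $M\subset M'$, and equality follows by symmetry.
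\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X^\adm$ be the set of $x\in X$ such that the matrix $P$ of $\Phi$ in a basis near $x$ is trivial over $\Hcal(x)$. This condition does not depend on the basis. The set $X^\adm$ is open by Corollary \ref{open}. Specialization does not change $\Hcal(x)$, so $X^\adm$ is stable under specialization. Hence its inclusion is partially proper \cite[1.1.10, 1.3]{Hu}.

On $X^\adm$ put $\Vcal=(\Ncal\otimes_{\mathscr{R}_X}\tilde{\mathscr{R}}_X)^{\Phi=1}$. By Corollary \ref{open} we locally have $U\in\GL_d(\tR_A^r)$ with $P\phi(U)=U$. By \eqref{inv} its columns are an $\Ocal_X$-basis of $\Vcal$. Thus $\Vcal$ is a vector bundle and $\Vcal\otimes\tilde{\mathscr{R}}_X=\Ncal\otimes\tilde{\mathscr{R}}_X$ on $X^\adm$. The diagonal action of $G_K$ preserves $\Vcal$. It is continuous, as $g$ acts by $U^{-1}G_g\,g(U)\in\GL_d(A)$. Lemma \ref{unique} now gives $\Ncal|_{X^\adm}=\Drig(\Vcal)$. This proves (i).

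Let $f:X'\to X$ be a morphism. Lemma \ref{descent} for $\Hcal(f(x'))\subset\Hcal(x')$ shows that $(X')^\adm=f^{-1}(X^\adm)$. The pullback of $U$ trivializes the pullback of $P$, so the family attached to $f^*\Ncal$ is $f^*\Vcal$. Finally, if $\Ncal=\Drig(\Vcal')$, then \eqref{BCprop} gives $X^\adm=X$, and \eqref{inv} gives $\Vcal=\Vcal'$.
\end{proof}

Parts (i) and (ii) force $X^\adm$ to be the largest open subspace on which $\Ncal$ comes from a family of representations. So it is the subspace of \cite[Theorem 1.2]{He}.

\subsection{Admissibility of \'etale families}
We prove Theorem \ref{tube} one point at a time. In characteristic $p$ we write $T$ for $\bar T$. For an $\F_p$-algebra $B$ put $\bE_B=(B\otimes_{\F_p}k')((T))$, with the $B$-linear extension $\phi$ of the Frobenius of $k'((T))$. For $\bar P\in\GL_d(\bE_B)$ let $M(\bar P)$ be $\bE_B^d$ with the operator $\Phi=\bar P\phi$, \emph{regarded as a free module over $B((T))$}.

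\begin{defn}
Let $\kappa$ be an algebraically closed field of characteristic $p$ and put $L=\bigcup_N\kappa((T^{1/N}))$. A \emph{multiplier} of $\bar P\in\GL_d(\bE_\kappa)$ is an eigenvalue $\mu\in\kappa^\times$ of the $\kappa$-linear operator $\Phi$ on some exterior power $\bigwedge^j_L(M(\bar P)\otimes L)$.
\end{defn}

Multipliers depend only on the $\phi$-module and not on its basis.

\begin{prop}\label{criterion}
Let $F$ be a complete algebraically closed extension of $\Q_p$ with residue field $\kappa$. Let $P\in\GL_d(\bA_F^\dagger)$ have coefficientwise reduction $\bar P\in\GL_d(\bE_\kappa)$. If all multipliers of $\bar P$ are algebraic over $\F_p$, then $P$ is trivial over $F$.
\end{prop}

\begin{proof}
\emph{Step 1: $M(\bar P)\otimes L$ is a successive extension of modules $(L,\lambda_i\phi)$ with $\lambda_i\in\bar\F_p^\times$.}
The maps $\phi$ and $\Phi$ are bijective over $L$. A nonzero vector $e$ of a simple subquotient is cyclic, with a minimal relation $\sum_{i=0}^na_i\Phi^ie=0$, where $a_0a_n\neq0$. Replacing $e$ by $T^{-c}e$ multiplies $a_i$ by $T^{cp^i}$. Take the least $c\in\Q$ for which $a_0$ has minimal order among the $a_i$, and divide by $a_0$. Then $a_0=1$, all $a_i$ lie in some $\kappa[[T^{1/N}]]$, and the polynomial $\sum a_i(0)Z^i$ is not constant. Let $\lambda\in\kappa^\times$ be a root. The map $f\mapsto-\sum_{i\geq1}a_i\lambda^i\phi^i(f)$ is a contraction of $1+T^{1/N}\kappa[[T^{1/N}]]$. If $f$ is its fixed point, then $e\mapsto f$ defines a nonzero morphism, hence an isomorphism, from the subquotient to $(L,\lambda\phi)$.

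We obtain a $\Phi$-stable flag with graded pieces $(L,\lambda_i\phi)$. Each product $\lambda_1\cdots\lambda_j$ is a multiplier, so each $\lambda_i$ is algebraic over $\F_p$.

\emph{Step 2: $\bar P\phi(\bar U)=\bar U$ for some $\bar U\in\GL_d(\Lambda)$, where $\Lambda=\kappa\hot_{\F_p}\tE$.}
Here $\kappa$ carries the trivial norm. Compatible roots of $T$ give a $\phi$-equivariant map $L\to\Lambda$. Choose $n$ with $\lambda_i^n=1$. The subring $\kappa\otimes\F_{p^n}\subset\Lambda$ is $\kappa^n$, with $\phi$ permuting the factors cyclically. So it contains a unit $u$ with $\lambda_i\phi(u)=u$. Moreover $1-\phi$ is surjective on $\Lambda$: expand in an $\F_p$-basis of $\kappa$, and solve $y-y^p=x$ with $|y|\leq|x|$ in each coordinate. By Step 1 and induction, $M(\bar P)\otimes_{\kappa((T))}\Lambda$ has an invariant basis.

The module $(\Lambda^d,\bar P\phi)$ is a direct summand of this one, cut out by an idempotent of $k'\otimes_{\F_p}\tE$. That idempotent is fixed by Frobenius. In the invariant basis the projector therefore has entries in $\Lambda^{\phi=1}=\kappa$, so its image has an invariant basis too.

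\emph{Step 3: lifting.}
For $f\in\tR_F$ put $\|f\|=\limsup_{r\to\infty}|f|_r^{\,r}$. This is a submultiplicative ultrametric seminorm on the subring $S$ where it is finite, and $\|\phi f\|=\|f\|^p$. Let $\hat S$ be the separated completion. We have $\|a\|\leq1$ for $a\in F^\circ$ and $\|[x]\|\leq|x|$. The seminorm vanishes on the maximal ideal of $F^\circ$. It also vanishes on every overconvergent Witt vector $\sum_{k\geq1}p^k[x_k]$, for which $\limsup|\cdot|_r\leq p^{-1}$. This applies to $[x+y]-[x]-[y]$ and to $T^{\pm1}-[\bar T^{\pm1}]$. Hence $\bar a\otimes x\mapsto a[x]$ defines a continuous $\phi$-equivariant ring homomorphism $\iota:\Lambda\to\hat S$.

Every $f=\sum a_nT^n\in\bA_F^\dagger$ lies in $S$ and has image $\iota(\bar f)$. For Laurent polynomials this follows from what we just said. In general the truncations of $f$ converge to it. Indeed $\|\sum_{n>m}a_nT^n\|\leq|\bar T|^m$, and for large $m$ the tail $\sum_{n<-m}a_nT^n$ has $|\cdot|_r\leq p^{-1}$ for all large $r$, hence seminorm zero.

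Thus $\iota(\bar U)$ trivializes $P$ over $\hat S$. Approximate it and its inverse by $U,U'\in\Mat_d(S)$ with $\|U'U-1\|<1$ and $\|U'P\phi(U)-1\|<1$. The same inequalities then hold for $|\cdot|_r$ for all large $r$, and Proposition \ref{approx} applies.
\end{proof}

\begin{lem}\label{integral}
Let $B\subset\kappa$ be a subring and $\mu\in\kappa^\times$ a multiplier of $\bar P\in\GL_d(\bE_B)$. Then $\mu$ is integral over $B$, and the coefficients of any eigenvector for $\mu$ lie in a finitely generated $B$-subalgebra of $\kappa$.
\end{lem}

\begin{proof}
In the standard basis of the exterior power we have $Q\phi(x)=\mu x$. Here $Q=\sum_{i\geq-b}Q_iT^i$ has coefficients in $B$, and $x=\sum_{m\geq m_0}x_mT^m$ with $m\in\frac1N\Z$ and $x_{m_0}\neq0$. Thus
\[\mu x_m=\sum_{m'\leq(m+b)/p}Q_{m-pm'}\,x_{m'}.\]
Fix $c\geq\max(0,b,m_0)$. The equations with $m_0\leq m\leq c$ involve only indices $m'\leq c$. So $\mu$ is an eigenvalue of a finite square matrix over $B$. For $m>c$ the right hand side involves only $m'<m$. So all coefficients lie in the $B$-algebra generated by $\mu^{-1}$ and the entries of the $x_m$ with $m\leq c$.
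\end{proof}

\begin{lem}\label{classical}
Let $V$ be a representation of $G_K$ over a finite extension of $\Q_p$, and let $P$ be the matrix of $\Phi$ in an \'etale basis of $\Drig(V)$. Suppose that a normal subgroup of index $\nu$ acts trivially on the semisimplified reduction $\bar V$. Put $\nu'=\nu[k':\F_p]$. Then every multiplier $\mu\in\bar\F_p^\times$ of $\bar P$ satisfies $\mu^{\nu'}=1$.
\end{lem}

\begin{proof}
We use Fontaine's tensor equivalence between \'etale $\phi$-modules and Galois representations of fields of characteristic $p$ \cite[A.1.2]{Fo}. By (P3), $\bar P$ corresponds to the reduction of an $H_K$-stable lattice in $V$. The module $M(\bar P)$ corresponds to its induction to the absolute Galois group of $\F_p((T))$. All $\nu'$-th powers act unipotently on this induced representation, hence also on its exterior powers.

By Lemma \ref{integral} an eigenvector for $\mu$ has coefficients in a finite field. It therefore defines a character of the Galois group of some $\F_p((T^{1/N}))$ inside an exterior power. The $\nu'$-th power of this character is trivial, so $\mu^{\nu'}\phi(f)=f$ for some nonzero Laurent series $f$ in $T^{1/N}$. Comparing lowest terms gives $\mu^{\nu'}=1$.
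\end{proof}

\begin{proof}[Proof of Theorem \ref{tube}]
Let $y\in Y$, let $F$ be the completed algebraic closure of $\Hcal(y)$, and let $\kappa$ be its residue field. An \'etale basis near $y$ gives $P\in\GL_d(\bA_F^\dagger)$. By Proposition \ref{criterion} and Lemma \ref{descent}, we have $y\in X^\adm$ as soon as every multiplier $\mu$ of $\bar P$ is algebraic over $\F_p$.

(i) The tube of a closed point is the generic fiber of the completed local ring of the model. It is a closed subspace of an open polydisc, hence partially proper. Take for $P$ the matrix in a basis of the given lattice. Let $B$ be any valuation ring of $\kappa$, with preimage $F^+\subset F^\circ$. By the valuative criterion \cite[1.3]{Hu}, the map $\Spa(F,F^\circ)\to Y$ extends to $\Spa(F,F^+)$. Choose a basis of the lattice near the image of the closed point. Its reduced Frobenius matrix lies in $\GL_d(\bE_B)$. It has the same multipliers as $\bar P$, because both bases span the same lattice. So $\mu\in B$ by Lemma \ref{integral}. The intersection of all valuation rings of $\kappa$ is $\bar\F_p$, which proves (i).

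(ii) Suppose that $Y\subset X^\adm$. On an affinoid $\Spa(A,A^\circ)$ where $\Vcal$ is free, some open normal subgroup acts through $1+p\Mat_d(A^\circ)$. It acts on each $\bar V_x$ through a $p$-group that is normal in the image of $G_K$. As $\bar V_x$ is semisimple, it acts trivially.

For the converse we may assume that $Y=\Spa(A,A^\circ)$ carries an \'etale basis and that one normal subgroup of index $\nu$ acts trivially on all $\bar V_x$. The image of $A^\circ$ in $\kappa$ is finitely generated over $\F_p$ \cite[6.3.4]{BGR}. By Lemma \ref{integral} it lies in a finitely generated subring $B\subset\kappa$ that also contains $\mu^{\pm1}$, the coefficients of an eigenvector for $\mu$, and the inverse of one nonzero coefficient. For each homomorphism $s:B\to\bar\F_p$, the element $s(\mu)$ is then a multiplier of $s(\bar P)$. The composite $A^\circ\to\bar\F_p$ is the reduction of a rigid analytic point \cite[7.1.5]{BGR}, so $s(\mu)^{\nu'}=1$ by Lemma \ref{classical}. By the Nullstellensatz $\mu^{\nu'}=1$.
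\end{proof}

\section{A counterexample on the unit disc}

We now prove Theorem \ref{counter}. The family is modelled on the crystalline representations with Hodge--Tate weights $0$ and $p+2$ and trace of Frobenius $a$. Their reduction is known to vary on $|a|<1$, by work of Berger and Breuil (see \cite{Be2}), but we do not use this. Explicit changes of basis that make a Frobenius matrix integral also appear in \cite{BL}.

Let $K=\Q_p$, $p\geq5$ and $h=p+2$, so that $h<2p-2$. Take $T=[\epsilon]-1$. Lubin--Tate theory gives a coordinate $z\in T+T^2\Z_p[[T]]$ with $\phi(z)=pz+z^p$, on which the torsion subgroup of $\Gamma$ acts by Teichm\"uller scalars. Put $v=z^{p-1}$ and $q=v+p$. Then
\[\phi(v)=vq^{p-1},\qquad\gamma(v)\in c_\gamma v+v^2\Z_p[[v]],\qquad\gamma(q)/q\in\Z_p[[v]]^\times,\]
where $c_\gamma\in1+p\Z_p$ is the $(p-1)$-st power of the cyclotomic character. The element $q$ is a unit of $\bA^\dagger_{\Q_p}$. Put
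\[\xi=v/p,\qquad\pi=p^{p-1},\qquad\eta=h/(1+\pi)\in\Z_p^\times,\]
so that $\phi(\xi)\equiv\pi\xi\bmod v^2$. Our family will have the Frobenius matrix
\[P=\begin{pmatrix}0&-1\\q^h&a(1+\eta\xi)\end{pmatrix}.\]

Let $A$ be the ring of functions on an affinoid open of the unit disc $X$, with its spectral norm. Let $\bS_A\subset A[[v]]$ be the ring of series converging on $|v|<1$; it maps to $\bR_A$. Call a matrix \emph{standard} if it lies in $\GL_2(\bS_A)\diag(q^h,1)$. Thus $P$ is standard. Since $q^h$ divides $\phi(v^2)$, we have the following rule:
\begin{equation}\label{standard}
\begin{gathered}
\text{if $P'$ is standard and $W\in\GL_2(\bS_A)$ is upper triangular modulo $v^2$,}\\
\text{then $W^{-1}P'\phi(W)$ is standard.}
\end{gathered}
\end{equation}

\begin{lem}\label{rigid}
Let $P',P''$ be standard and congruent to $P$ modulo $v^2$. There is a unique $U\in1+v^2\Mat_2(\bS_A)$ with $P'\phi(U)=UP''$, and it is invertible.
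\end{lem}

\begin{proof}
For $U=1+v^2Z$ the equation reads
\[Z=v^{-2}(P'P''^{-1}-1)+q^{2p-2-h}\,P'\,\phi(Z)\,(q^hP''^{-1}),\]
and its coefficients lie in $\Mat_2(\bS_A)$. The matrices $P'$ and $q^hP''^{-1}$ have integral values at $v=0$, and $2p-2-h\geq1$. So the right hand side is a contraction in $Z$ for the Gauss norm of every sufficiently small radius $\rho$. This gives a unique solution near $v=0$. The equation shows that $Z$ converges on $|v|\leq\rho$ if it converges on $|v|\leq\rho\max(\rho,p^{-1})^{p-1}$. Hence it converges on $|v|<1$. Exchanging $P'$ and $P''$ gives an inverse of $U$, by uniqueness.
\end{proof}

\begin{lem}\label{gamma}
There is a family $\Ncal$ of $(\phi,\Gamma)$-modules on $X$ with Frobenius matrix $P$.
\end{lem}

\begin{proof}
Put $\delta=h/(1-\pi^2)$ and $D=\diag(1+\pi\delta\xi,\,1+\delta\xi)$. The identities $h+\pi^2\delta=\delta=\eta+\pi\delta$ give $P\phi(D)\equiv DP(0)\bmod v^2$. Modulo $v^2$, the cocycle $D\gamma(D)^{-1}$ equals
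\[C_\gamma=1+\tfrac{1-c_\gamma}{p}\,v\diag(\pi\delta,\delta)\in\GL_2(\Z_p[[v]]).\]
So $P_\gamma=C_\gamma\gamma(P)\phi(C_\gamma)^{-1}$ is congruent to $P$, and it is standard by \eqref{standard}. Lemma \ref{rigid} gives $U_\gamma$ with $P\phi(U_\gamma)=U_\gamma P_\gamma$. Then $G_\gamma=U_\gamma C_\gamma$ is the unique matrix over $\bS_A$ with
\[P\phi(G_\gamma)=G_\gamma\gamma(P)\qquad\text{and}\qquad G_\gamma\equiv D\gamma(D)^{-1}\bmod v^2.\]
Uniqueness implies $G_{\gamma\gamma'}=G_\gamma\gamma(G_{\gamma'})$. The contraction in Lemma \ref{rigid} depends continuously on $\gamma$, and by compactness one radius works for all $\gamma$. So $\gamma\mapsto G_\gamma$ is continuous for that radius, and then for all radii by the functional equation.
\end{proof}

\begin{prop}\label{etale}
The family $\Ncal$ has an \'etale basis on the disc $|a|\leq|p|$ and on the annulus $|p|\leq|a|\leq1$. Hence $X^{\rm int}=X$.
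\end{prop}

\begin{proof}
On the disc, $P$ has entries in $\Z_p\langle a/p\rangle[v]$ and determinant $q^h$, so the given basis is \'etale.

Let $A$ be the ring of the annulus, so that $a,p/a\in A^\circ$. For units $u,n\in A^\circ$, to be chosen below, put
\[t=-au,\qquad y=\frac{p}{tn},\qquad m=y+\frac vt=y(1+n\xi),\qquad w=\frac{q^3-p^3}{v}=v^2+3pv+3p^2.\]
Consider the matrices
\[Q=\begin{pmatrix}-(p^3/t)\,q^{p-1}&w\\-(v+yp^3/t)\,q^{p-1}&yw-t\end{pmatrix},\qquad
P_1=\begin{pmatrix}-1/t&w\\-m/t&mw-t\end{pmatrix}\begin{pmatrix}q^h&0\\0&1\end{pmatrix}.\]
The matrix $Q$ has entries in $A^\circ[v]$ and determinant $q^{p-1}(p^3+vw)=q^h$, so $Q\in\GL_2(\bA_A^\dagger)$. The first factor of $P_1$ has determinant $1$, so $P_1$ is standard. For $U=\left(\begin{smallmatrix}1&0\\v/t&1\end{smallmatrix}\right)$ we have
\[P_1\phi(U)=\begin{pmatrix}-(p^3/t)\,q^{p-1}&w\\-(v+mp^3/t)\,q^{p-1}&mw-t\end{pmatrix}=UQ.\]
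It remains to choose $u,n$ so that $P_1$ and $P$ define isomorphic $\phi$-modules.

We first compute modulo $v^2$. Put $\alpha=1-n\xi/(1+\pi)$, so that $\alpha\phi(\alpha)m=y$, and
\[W=\begin{pmatrix}\alpha&-\phi(\alpha)/t\\0&-\phi(\alpha)m/t\end{pmatrix},\qquad\det W=-y/t\in A^\times.\]
The first column of $P_1\phi(W)$ is $q^h$ times the second column of $W$, and $W^{-1}P_1\phi(W)$ has determinant $q^h$. Comparing lower right entries, we find
\[W^{-1}P_1\phi(W)=\begin{pmatrix}0&-1\\q^h&a\zeta\end{pmatrix},\qquad
\zeta=\frac{\phi^2(\alpha)}{\phi(\alpha)}\Big(u\,\frac{\phi(m)}{m}+\frac{q^h}{a^2u}+\frac{\phi(m)w}{a}\Big).\]
Here $\phi^2(\alpha)/\phi(\alpha)=1+\pi\frac{1-\pi}{1+\pi}n\xi$ and $\phi(m)/m=1-(1-\pi)n\xi$. The other two terms are
\[\frac{q^h}{a^2u}=p^{p}\Big(\frac pa\Big)^2\frac{1+h\xi}{u},\qquad
\frac{\phi(m)w}{a}=-3p\Big(\frac pa\Big)^2\frac{(1+\pi n\xi)(1+\xi)}{un}.\]
Therefore $\zeta=u(1-n\xi)+p(F_0+F_1\xi)$, where $F_0,F_1$ are Laurent polynomials in $u,n$ over $\Z_p[p/a]$. The condition $\zeta=1+\eta\xi$ is the system
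\[u+pF_0=1,\qquad-un+pF_1=\eta.\]
Modulo $p$ it has the solution $(u,n)=(1,-\eta)$, with invertible Jacobian. By Hensel's lemma it has a solution in units of $A^\circ$, which we fix.

Since $\det W$ is constant, $W=W(0)(1+vW_1)$ with $W_1$ of trace zero. Write $W_1=N_1+N_2+N_3$, where the $N_i$ are $A$-multiples of the square zero matrices $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&1\\-1&-1\end{smallmatrix}\right)$. Then $\tilde W=W(0)\prod(1+vN_i)\in\GL_2(A[v])$ lifts $W$. The matrix $\tilde W^{-1}P_1\phi(\tilde W)$ is standard by \eqref{standard} and congruent to $P$ modulo $v^2$. Lemma \ref{rigid} gives the required isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
We take the family of Lemma \ref{gamma}, which is \'etale by Proposition \ref{etale}. Suppose that $X^\adm$ contains the disc $|a|\leq|p|$. This disc is quasi-compact. By Theorem \ref{tube}(ii) and Lemma \ref{classical}, the multipliers of $\bar P$ at its rigid analytic points then have bounded order.

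Let $\lambda\in\bar\F_p^\times$ be arbitrary. At the point $a=p[\lambda]/\eta$ we have
\[\bar P=\begin{pmatrix}0&-1\\v^{p+2}&\lambda v\end{pmatrix},\qquad\phi(z)=z^p.\]
The map $f\mapsto\phi(f)-\lambda^{-2}v\phi^2(f)$ is a contraction of $1+v\bar\F_p[[v]]$. Let $f$ be its fixed point, and put $x_2=f/z$ and $x_1=-\lambda^{-1}\phi(x_2)$. Since $vz^{-p}=z^{-1}$ and $v^{p+2}z^{-p^2}=vz^{-1}$, the column $x=(x_1,x_2)$ satisfies $\bar P\phi(x)=\lambda x$. So every element of $\bar\F_p^\times$ occurs as a multiplier, which is a contradiction.
\end{proof}

\begin{rem}
The Frobenius matrices in Proposition \ref{etale} lie in $\GL_2$ of the uncompleted tensor product $A^\circ\otimes_{\Z_p}\bA_{\Q_p}^\dagger$. So the example does not depend on how the integral period sheaves are completed. It also contradicts \cite[Theorem 5.7, Corollary 5.8]{He}. The argument there first passes from local \'etale lattices to one global \'etale submodule \cite[Proposition 4.6]{He}. In our example the local lattices exist, but by Theorem \ref{tube}(i) there is no \'etale lattice on the whole open unit disc.
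\end{rem}

\begin{thebibliography}{99}
\bibitem{BL} J. Bergdall, B. Levin, \emph{Reductions of some two-dimensional crystalline representations via Kisin modules}, Int. Math. Res. Not. (2022).
\bibitem{Be} L. Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. 148 (2002).
\bibitem{Be2} L. Berger, \emph{Repr\'esentations modulaires de $\GL_2(\Q_p)$ et repr\'esentations galoisiennes de dimension $2$}, Ast\'erisque 330 (2010).
\bibitem{BC} L. Berger, P. Colmez, \emph{Familles de repr\'esentations de de Rham et monodromie $p$-adique}, Ast\'erisque 319 (2008).
\bibitem{BLZ} L. Berger, H. Li, H. J. Zhu, \emph{Construction of some families of $2$-dimensional crystalline representations}, Math. Ann. 329 (2004).
\bibitem{BGR} S. Bosch, U. G\"untzer, R. Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.
\bibitem{CC} F. Cherbonnier, P. Colmez, \emph{Repr\'esentations $p$-adiques surconvergentes}, Invent. Math. 133 (1998).
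\bibitem{Dee} J. Dee, \emph{$\Phi$-$\Gamma$ modules for families of Galois representations}, J. Algebra 235 (2001).
\bibitem{dSG} E. de Shalit, J. Guti\'errez, \emph{On the structure of certain $\Gamma$-difference modules}, arXiv:2012.12353.
\bibitem{FF} L. Fargues, J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque 406 (2018).
\bibitem{FS} L. Fargues, P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.
\bibitem{Fo} J.-M. Fontaine, \emph{Repr\'esentations $p$-adiques des corps locaux I}, The Grothendieck Festschrift II, Birkh\"auser, 1990.
\bibitem{HH} U. Hartl, E. Hellmann, \emph{The universal family of semistable $p$-adic Galois representations}, Algebra Number Theory 14 (2020).
\bibitem{He0} E. Hellmann, \emph{On arithmetic families of filtered $\phi$-modules and crystalline representations}, arXiv:1010.4577.
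\bibitem{He} E. Hellmann, \emph{Families of $p$-adic Galois representations and $(\phi,\Gamma)$-modules}, arXiv:1202.3413 (2012). A later version appeared in Comment. Math. Helv. 91 (2016), 721--749.
\bibitem{Hu} R. Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Vieweg, 1996.
\bibitem{Ke} K. Kedlaya, \emph{Slope filtrations revisited}, Doc. Math. 10 (2005).
\bibitem{KL} K. Kedlaya, R. Liu, \emph{On families of $(\phi,\Gamma)$-modules}, Algebra Number Theory 4 (2010).
\bibitem{KL2} K. Kedlaya, R. Liu, \emph{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque 371 (2015).
\bibitem{KPX} K. Kedlaya, J. Pottharst, L. Xiao, \emph{Cohomology of arithmetic families of $(\phi,\Gamma)$-modules}, J. Amer. Math. Soc. 27 (2014).
\bibitem{LB} J. Le Borgne, \emph{Factorization of skew polynomials over $k((u))$}, arXiv:2209.12451.
\bibitem{Ro} J. Roques, \emph{On the algebraic relations between Mahler functions}, Trans. Amer. Math. Soc. 370 (2018).
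\end{thebibliography}

\end{document}
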